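\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{col}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{fact}[thrm]{Proposition}
\newtheorem{question}[thrm]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cl}{cl}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rest}{\upharpoonright}

\title[$C_p(X)$ and $C_p(X)\times\RR$]{$C_p(X)$ is homeomorphic to $C_p(X)\times\RR$ for infinite compact $X$, but not in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every infinite compact space $X$, the space $C_p(X)$ of continuous real-valued functions with the pointwise topology is homeomorphic to $C_p(X)\times\RR$, and even to $C_p(X)\times\RR^\omega$. We also construct, in ZFC, an infinite pseudocompact space $Y$ such that $C_p(Y)\times[0,1]$ does not embed into $C_p(Y)$. This settles the topological version of a problem of A.V.~Arhangel'skii, affirmatively for compact spaces and negatively for Tychonoff spaces. Moreover, $C_p(Y)$ has no continuous map onto its square.
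\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, we write $C_p(X)$ for the set $C(X)$ of continuous real-valued functions on $X$ with the topology inherited from $\RR^X$. Two factorization problems going back to A.V.~Arhangel'skii have long served as tests of our understanding of these spaces; see \cite{A1}, \cite{A2} and the survey \cite{M3}. Let $X$ be an infinite (compact) space. Is $C_p(X)$ (linearly) homeomorphic to its square? Is it (linearly) homeomorphic to $C_p(X)\times\RR$? The second problem asks whether the function space can detect a single isolated point added to $X$. We solve it here for homeomorphisms, in both the compact and the general case.

Several counterexamples to the first problem are known. Compact ones were found by Gul'ko \cite{G} and Marciszewski \cite{M1}, a metrizable one by Krupski and Marciszewski \cite{KM}, and a separable compact line by Kucharski \cite{Ku}. The second problem has a classical affirmative answer, with a linear homeomorphism, if $X$ contains a nontrivial convergent sequence or is not pseudocompact. Marciszewski \cite{M2} settled its linear version by constructing two infinite spaces $X$, one of them compact, with no continuous linear surjection of $C_p(X)$ onto $C_p(X)\times\RR$. Later Koszmider \cite{Ko} found an infinite compact $X$ for which even the Banach spaces $C(X)$ and $C(X)\times\RR$ are not isomorphic. A normed space $E$ of infinite dimension not homeomorphic to $E\times\RR$ was constructed by van Mill \cite{vM}, but for the spaces $C_p(X)$ the topological problem has, to our knowledge, remained open.

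It turns out that there is no compact counterexample. Let $c_0$ be the subspace of $\RR^\NN$ consisting of the sequences converging to $0$.

\begin{thrm}\label{main1}
If a Tychonoff space $X$ contains an infinite compact subspace, then $C_p(X)$ is homeomorphic to $C_p(X)\times c_0$, and hence to $C_p(X)\times\RR$.
\end{thrm}

This applies to the compacta of Marciszewski and Koszmider, and to $\beta\NN$, for which $c_0$ is not a linear factor of the function space, cf.\ \cite{BKS}. For general spaces the answer is the opposite.

\begin{thrm}\label{main2}
There is an infinite connected pseudocompact space $Y$ such that:
\begin{enumerate}
\item[(a)] $C_p(Y)\times[0,1]$ is not homeomorphic to any subspace of $C_p(Y)$; in particular, $C_p(Y)$ and $C_p(Y)\times\RR$ are not homeomorphic;
\item[(b)] there is no continuous map of $C_p(Y)$ onto $C_p(Y)\times C_p(Y)$.
\end{enumerate}
\end{thrm}

Part (b) is a by-product of the construction. It gives a negative answer to another question of Arhangel'skii, recorded in \cite[Question 5.2]{KM}.

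If distinct points $x_n$ converge to $x$, then $f(x_n)-f(x)\to0$ for every continuous $f$, and one makes room for new coordinates by shifting this sequence. To prove Theorem \ref{main1} without convergent sequences, we let the points at which $f$ is tested depend on the outcomes of the earlier tests, in a way reminiscent of the finite injury method of recursion theory. The points are supplied by a selection result, Lemma \ref{chain}. The proof of Theorem \ref{main2} follows the general plan of \cite{KM}: rigidity of the space makes maps between function spaces local, and a finite-dimensional obstruction then applies. Here rigidity comes from the pressing down lemma, and the obstruction is the Borsuk--Ulam theorem.

Section 2 collects the tools we use and proves the selection lemma. The adaptive tests are built in Section 3, and Theorem \ref{main1} is proved in Section 4. Sections 5 and 6, which are independent of Sections 3 and 4, contain the construction of $Y$ and the proof of Theorem \ref{main2}. We close with some consequences and questions in Section 7.

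\section{Preliminaries}

All spaces are Tychonoff. We put $\NN=\{1,2,\dots\}$, $\omega=\NN\cup\{0\}$, $I=[0,1]$ and $t^+=\max\{t,0\}$. The symbol $\|\cdot\|$ always denotes the supremum norm. We shall use three classical results.

\begin{thrm}[Gleason \cite{Gl}]\label{gleason}
Let $q:K\to M$ be a continuous surjection of compact spaces and let $L$ be an extremally disconnected compact space. Every continuous map $L\to M$ is of the form $q\circ\sigma$ for a continuous $\sigma:L\to K$.
\end{thrm}

\begin{thrm}[Arhangel'skii, see \cite{A3}]\label{factorization}
Let $E$ be a dense subspace of a product of separable metrizable spaces. For every $f\in C(E)$ there are a projection $\pi$ onto a countable subproduct and $g\in C(\pi(E))$ with $f=g\circ\pi\rest E$.
\end{thrm}

In particular, if $E\subseteq I^\kappa$ projects onto every countable subproduct, then each $f\in C(E)$ has a unique continuous extension over $I^\kappa$. Such an $E$ is pseudocompact and connected.

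\begin{thrm}[Namioka \cite{N}]\label{namioka}
If $P$ and $L$ are compact, then every continuous map $P\to C_p(L)$ is norm continuous at each point of a dense $G_\delta$-subset of $P$.
\end{thrm}

For a single closed set $Z$, the next lemma is a standard fact about irreducible maps. We need one selection that works for a whole chain of sets.

\begin{lemma}\label{chain}
Let $q:K\to M$ be a continuous surjection of compact spaces and let $\mathcal Z$ be a family of subsets of $M$, linearly ordered by inclusion. There is a map $\sigma:M\to K$ with $q\circ\sigma=\mathrm{id}_M$ such that, for all $Z\in\mathcal Z$, $f\in C(K)$ and $\varepsilon>0$, the relatively open sets $V\subseteq Z$ with $\operatorname{diam}f(\sigma(V))\le\varepsilon$ have dense union in $Z$.
\end{lemma}

\begin{proof}
Let $\Int_Z$ denote the interior in $Z$ with respect to the original topology. Consider the Tychonoff topologies $\tau$ on $M$ that refine the original one and satisfy
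\begin{equation}\label{semi}
\text{if $G\in\tau$ meets $Z\in\mathcal Z$, then }\Int_Z(G\cap Z)\ne\emptyset.
\end{equation}
The union of a chain of such topologies is a base for another one. So there is a maximal such topology $\tau$. We show that it is extremally disconnected.

Call $B\subseteq M$ \emph{solid} if $\Int_Z(G\cap B\cap Z)\neq\emptyset$ whenever $G\in\tau$, $Z\in\mathcal Z$ and $G\cap B\cap Z\ne\emptyset$. Members of $\tau$ are solid, and so are unions of solid sets. Let $G_1,G_2\in\tau$ be disjoint and let $B$ be the largest solid set disjoint from $G_1$. Then $G_2\subseteq B$.

We claim that $M\setminus B$ is solid. Let $G\in\tau$ and $Z\in\mathcal Z$ be such that $U=G\cap Z$ is not contained in $B$. If $G\setminus\cl_\tau(B\cap Z)$ meets $Z$, then $\Int_Z(U\setminus B)\ne\emptyset$ by \eqref{semi}, as required. Suppose instead that $U\subseteq\cl_\tau(B\cap Z)$. Then $U$ misses $G_1$, and we get a contradiction with the choice of $B$ by checking that $B\cup U$ is solid. As $B$ is solid, we only have to consider $G'\in\tau$ and $Z'\in\mathcal Z$ with $G'\cap U\cap Z'\ne\emptyset$. If $Z'\subseteq Z$, this set equals $G'\cap G\cap Z'$, and \eqref{semi} applies. If $Z\subseteq Z'$, then $G'$ meets $B\cap Z\subseteq B\cap Z'$, and the solidity of $B$ applies. The claim follows.

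Since $B$ and $M\setminus B$ are solid, the topological sum of these two subspaces of $(M,\tau)$ satisfies \eqref{semi}. By maximality, $B$ is $\tau$-clopen. Hence $G_1$ and $G_2$ have disjoint $\tau$-closures, and $\tau$ is extremally disconnected.

The identity extends to a continuous map of the extremally disconnected space $\beta(M,\tau)$ onto $M$. Theorem \ref{gleason} gives a $\tau$-continuous $\sigma:M\to K$ with $q\circ\sigma=\mathrm{id}_M$. By \eqref{semi}, it has the required property.
\end{proof}

\section{Adaptive sequences of functionals}

Fix a compatible metric on the Hilbert cube $Q=I^\NN$, with open balls $B(z,\varepsilon)$. For $r\in I$ put $Z_r=\{z\in Q:\|z\|\le r\}$. These closed sets form a chain.

The elements $s=(s_{n,i})$ of the cube $\Omega=I^{\NN\times\omega}$ will be called \emph{signals}. In Section 4, the inequality $s_{n,i}>0$ will report that at time $n$ a test failed at the scale $2^{-i}$. A signal is \emph{$i$-quiet} if $s_{n,i}=0$ for all but finitely many $n$. Let $\Omega_0$ be the set of signals that are $i$-quiet for every $i$. The \emph{level} of $s\in\Omega\setminus\Omega_0$ is the least $i$ for which $s$ is not $i$-quiet. A function on $\Omega$, or a subset of $\Omega$, is \emph{$n$-determined} if it depends only on the coordinates $s_{m,i}$ with $m<n$.

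\begin{lemma}\label{control}
For $j\in\omega$ and $n\in\NN$ there are a finite set $E^j_n\subseteq Q\setminus\{0\}$ and a cover $\{O^j_n(z):z\in E^j_n\}$ of $\Omega$ by $n$-determined open sets such that the sets $E^j_n(s)=\{z\in E^j_n:s\in O^j_n(z)\}$ have the following properties.
\begin{enumerate}
\item[(A)] Let $j\in\omega$, $s^\nu\to s\in\Omega_0$ and $z_\nu\in E^j_{n_\nu}(s^\nu)$ for $\nu\in\NN$. Then, along some subsequence, either $z_\nu$ is constant or $\|z_\nu\|$ strictly decreases to a rational number.
\item[(B)] Let $s$ have level $i$, and let $j$ range over $\{i,i+1\}$. There are $r_j\in(0,1]$ with $E^j_n(s)\subseteq Z_{r_j}$ for all $n$, such that, for any dense relatively open sets $G_j\subseteq Z_{r_j}$, there are compact sets $C_j\subseteq G_j$ and infinitely many $n$ satisfying
$$s_{n,i}>0\quad\text{and}\quad E^j_{n-1}(s)\cup E^j_n(s)\subseteq C_j\ \text{ for }j=i,i+1.$$
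\end{enumerate}
\end{lemma}

\begin{proof}
We first define counters of signals. Let $\varphi(m+t)=m+\min\{2t,1\}$ for $m\in\omega$ and $t\in I$, and put
$$P_{1,i}(s)=0,\qquad P_{n+1,i}(s)=\varphi(P_{n,i}(s)+s_{n,i}).$$
The function $P_{n,i}$ is continuous and $n$-determined, and $0\le P_{n+1,i}-P_{n,i}\le\frac32$. The map $\varphi$ is nondecreasing and fixes the integers, and its iterates take each point of $(m,m+1)$ to $m+1$ in finitely many steps. Hence $(P_{n,i}(s))_n$ is bounded if $s$ is $i$-quiet, and tends to infinity otherwise.

Split $\NN$ into infinitely many infinite sets. Reading the digits on each of them as a binary expansion, we get a continuous map $\pi:\{0,1\}^\NN\to Q$. The image of every nonempty open set has nonempty interior, so preimages of dense open sets are dense and open. Fix a sequence $w_0,w_1,\dots$ of finite binary words such that each finite binary word $w$ satisfies $w_{m-3}=\dots=w_m=w$ for infinitely many $m$.

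Fix $j$ and put $S_0=0$, $S_n=P_{n,0}+\dots+P_{n,j}$. A \emph{label} is a tuple $\lambda=(p_0,\dots,p_j;T_1,\dots,T_l)$ with $l,p_i\in\omega$ and $T_k\in\NN$. To a label we assign
$$r(\lambda)=\frac12+\sum_{k=1}^l\frac1{2^{k+1}T_k},\qquad z(\lambda)=r(\lambda)\cdot\pi(w_{p_0}w_{p_1}\cdots w_{p_j}111\cdots),$$
where the words are concatenated. Note that $\|z(\lambda)\|=r(\lambda)\in[\frac12,1]$. We say that $\lambda$ \emph{fits $s$ at time $n$} if
\begin{gather}
|p_i-P_{n,i}(s)|<1\ \text{ for }i\le j,\qquad S_n(s)<l+2,\label{fit1}\\
T_k\le n,\quad S_{T_k}(s)>k,\quad S_{T_k-1}(s)<k+\tfrac1n\ \text{ for }1\le k\le l.\label{fit2}
\end{gather}
These conditions define an open $n$-determined set of signals. Since $S_n$ is bounded on $\Omega$, only finitely many labels fit some signal at time $n$. Every $s$ is fitted at time $n$ by some label: let $p_i$ be the integer part of $P_{n,i}(s)$, let $l$ be the number of positive integers smaller than $S_n(s)$, and let $T_k$ be
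$$T_k(s)=\min\{m:S_m(s)>k\}.$$
Let $O^j_n(z)$ be the set of signals fitted at time $n$ by a label $\lambda$ with $z(\lambda)=z$, and let $E^j_n=\{z:O^j_n(z)\ne\emptyset\}$.

\medskip

To prove (A), choose a label $\lambda^\nu$ that fits $s^\nu$ at time $n_\nu$, with $z(\lambda^\nu)=z_\nu$. We mark its entries with the superscript $\nu$ and put $T^\nu_k=\infty$ for $k>l^\nu$. Passing to a subsequence, assume that each sequence $(T^\nu_k)_\nu$ converges in $\NN\cup\{\infty\}$ to some $T^*_k$. Let $F=\{k:T^*_k<\infty\}$. For $k\in F$, condition \eqref{fit2} gives $S_{T^*_k}(s)\ge k$. As $s\in\Omega_0$, the sequence $(S_n(s))_n$ is bounded, so $F$ is finite. Thus $r(\lambda^\nu)$ converges to the rational number
$$r=\frac12+\sum_{k\in F}\frac1{2^{k+1}T^*_k},$$
and $r(\lambda^\nu)\ge r$ for large $\nu$. If the inequality is strict infinitely often, we get the second alternative in (A). Otherwise, for large $\nu$, we have $\{1,\dots,l^\nu\}=F$ and $T^\nu_k=T^*_k$, and \eqref{fit1} gives $p^\nu_i<|F|+3$. Then only finitely many labels occur, and we get the first alternative.

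\medskip

To prove (B), let $s$ have level $i$ and let $j\in\{i,i+1\}$. Then $S_n(s)\to\infty$, so all $T_k(s)$ are defined. Put
$$r_j=\frac12+\sum_{k=1}^\infty\frac1{2^{k+1}T_k(s)}.$$
If $\lambda$ fits $s$ at time $n$, then $T_k\ge T_k(s)$ for $k\le l$, so $r(\lambda)\le r_j$. For fixed $k$ and large $n$ we have $S_n(s)\ge k+2$ and $S_{T_k(s)}(s)\ge k+\frac1n$, which forces $l\ge k$ and $T_k=T_k(s)$. Therefore
\begin{equation}\label{limit}
\min\{r(\lambda):\lambda\text{ fits $s$ at time }n\}\longrightarrow r_j.
\end{equation}

Given $G_i$ and $G_{i+1}$, the set $G=r_i^{-1}G_i\cap r_{i+1}^{-1}G_{i+1}$ is dense and open in $Q$. The counters $P_{n,0}(s),\dots,P_{n,i-1}(s)$ are bounded, so the labels that fit $s$ at some time give only finitely many words $u=w_{p_0}\cdots w_{p_{i-1}}$ (the empty word if $i=0$). By successive extensions we find one word $w$ such that, for each of these $u$, every sequence beginning with $uw$ lies in $\pi^{-1}(G)$. The image $C$ of all these sequences under $\pi$ is a compact subset of $G$. For small $\delta>0$, the compact set $C_j=\{rz:r_j-\delta\le r\le r_j,\ z\in C\}$ is contained in $G_j$.

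Take a large $m$ with $w_{m-3}=\dots=w_m=w$, and let $n$ satisfy $P_{n,i}(s)\le m<P_{n+1,i}(s)$. Note that $n\to\infty$ as $m\to\infty$. Since $\varphi(m)=m$, we have $s_{n,i}>0$. Both $P_{n-1,i}(s)$ and $P_{n,i}(s)$ lie in $(m-3,m]$, so each label that fits $s$ at time $n-1$ or $n$ has $w_{p_i}=w$. By \eqref{limit}, if $m$ is large enough, then $z(\lambda)\in C_j$ for all such labels.
\end{proof}

Let $\Delta$ be the space, with the product topology, of all arrays $d=(d_{n,j})_{n\in\NN,j\in\omega}$ of vectors $d_{n,j}\in\RR^n$ such that $\|d_{n,j}\|\le2^{1-j}$ whenever $j\ge1$ and, for each $j\in\omega$, $d_{n,j}=0$ for all but finitely many $n$.

\begin{fact}\label{tests}
Suppose that $X$ contains a compact subspace which is not scattered. Then there are linear maps $\mu^s_{n,j}:C(X)\to\RR^n$, for $s\in\Omega$, $n\in\NN$ and $j\in\omega$, such that:
\begin{enumerate}
\item[(i)] the map $(s,f)\mapsto\mu^s_{n,j}(f)$ is continuous on $\Omega\times C_p(X)$ and is $n$-determined in $s$;
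\item[(ii)] if $s$ has level $i$, $f\in C(X)$ and $\varepsilon>0$, then there are infinitely many $n$ such that $s_{n,i}>0$ and $\|\mu^s_{m,j}(f)\|\le\varepsilon$ for $m\in\{n-1,n\}$ and $j\in\{i,i+1\}$;
\item[(iii)] there is a continuous map $U:\Omega_0\times\Delta\to C_p(X)$ such that $\mu^s_{n,j}(U(s,d))=d_{n,j}$ for all $s,d,n,j$.
\end{enumerate}
\end{fact}

\begin{proof}
A non-scattered compact space $K\subseteq X$ maps continuously onto $I$, and hence onto $I\times Q$. Extend such a map to a continuous map $(\theta,q):X\to I\times Q$. Put $K_j=K\cap\theta^{-1}(2^{-j})$, so that $q(K_j)=Q$. Choose continuous functions $\psi_j:X\to I$ with pairwise disjoint supports and $\psi_j=1$ on $K_j$. Let $\sigma_j:Q\to K_j$ be given by Lemma \ref{chain} for $q\rest K_j$ and the chain $\{Z_r:r\in I\}$.

Fix $j$. Enumerate the rationals in $I$ as $\rho_1,\rho_2,\dots$, and choose $\varepsilon_n\in(0,\frac1n]$ such that
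\begin{equation}\label{eps}
B(z,\varepsilon_n)\cap Z_{\rho_k}=\emptyset\quad\text{whenever }k\le n\text{ and }z\in E^j_n\setminus Z_{\rho_k}.
\end{equation}
Consider the triples $a=(n,l,z)$ with $1\le l\le n$ and $z\in E^j_n$, and call $n$ the time of $a$. By induction on $n$ we choose points $a^+,a^-\in Z_{\|z\|}$ and continuous functions $e_a:Q\to[-1,1]$, each depending on finitely many coordinates, so that:
\begin{enumerate}
\item[(e1)] $e_a(a^\pm)=\pm1$, and $e_a$ vanishes outside $B(z,\varepsilon_n)\setminus\{z\}$;
\item[(e2)] $e_ae_b=0$ if $a\ne b$ have the same time;
\item[(e3)] $e_b(a^\pm)=0$ and $e_a(b^+)=e_a(b^-)$ if $a$ has an earlier time than $b$.
\end{enumerate}
At step $n$, take $k$ so large that no earlier function depends on the $k$th coordinate and that changing this coordinate moves points by less than $\varepsilon_n$. Obtain $a^+$ and $a^-$ from $z$ by replacing $z(k)$ with two numbers from $[0,\|z\|]$. As $\|z\|>0$, we can make all the new points different from each other, from the earlier ones, and from the points of $E^j_n$. It remains to take functions supported on sufficiently small disjoint basic neighborhoods of the new points.

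Using a partition of unity, choose continuous $n$-determined functions $\alpha_{n,z},\beta_{n,z}:\Omega\to I$, for $z\in E^j_n$, which vanish outside $O^j_n(z)$ and satisfy $\sum_z\alpha_{n,z}=1$ and $\alpha_{n,z}\beta_{n,z}=\alpha_{n,z}$. Define the $l$th coordinate of $\mu^s_{n,j}(f)$ to be
$$\frac12\sum_{z\in E^j_n}\alpha_{n,z}(s)\Big(f\big(\sigma_j((n,l,z)^+)\big)-f\big(\sigma_j((n,l,z)^-)\big)\Big).$$
Condition (i) is clear.

\medskip

For (ii), take $r_i,r_{i+1}$ from Lemma \ref{control}(B). For $j=i,i+1$, let $G_j$ be the union of the relatively open sets $V\subseteq Z_{r_j}$ with $\operatorname{diam}f(\sigma_j(V))\le\varepsilon$. It is dense in $Z_{r_j}$ by the choice of $\sigma_j$. Let $C_j\subseteq G_j$ be as in (B). By compactness, there is $\delta>0$ such that for every $z\in C_j$ the set $B(z,\delta)\cap Z_{r_j}$ lies in one of the sets $V$. Take any $n>1+1/\delta$ provided by (B). If $m\in\{n-1,n\}$ and $\alpha_{m,z}(s)>0$, then $z\in C_j$ and both points $(m,l,z)^\pm$ lie in $B(z,\delta)\cap Z_{r_j}$. Hence $\|\mu^s_{m,j}(f)\|\le\varepsilon$.

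\medskip

For (iii), fix $j$ again. Put $c=0$ if $j=0$, and $c=2^{j-1}$ if $j\ge1$. Given $(s,d)\in\Omega_0\times\Delta$, define $y_n,u_n\in C(Q)$ by $u_0=0$ and
$$y_n=\sum_{l\le n}\sum_{z\in E^j_n}d_{n,j}(l)\beta_{n,z}(s)\,e_{(n,l,z)},\qquad u_n=(1-c|y_n|)u_{n-1}+y_n.$$
Since $y_n=0$ for large $n$, the sequence $(u_n)$ is eventually equal to a function $u^j\in C(Q)$. If $j\ge1$, then $c|y_n|\le1$ by (e2), and induction gives $\|u^j\|\le1/c=2^{1-j}$. Consequently
$$U(s,d)=\sum_{j\in\omega}\psi_j\cdot(u^j\circ q)$$
is a continuous function on $X$, and $U(s,d)\circ\sigma_j=u^j$.

Let $a=(n,l,z)$. By (e3), $u^j(a^\pm)=u_n(a^\pm)$ and $u_{n-1}(a^+)=u_{n-1}(a^-)$. By (e1) and (e2), $y_n(a^\pm)=\pm d_{n,j}(l)\beta_{n,z}(s)$. Hence
$$u^j(a^+)-u^j(a^-)=2d_{n,j}(l)\beta_{n,z}(s),$$
which gives $\mu^s_{n,j}(U(s,d))=d_{n,j}$.

It remains to check that $U$ is continuous. The $\psi_j$ have disjoint supports, so it is enough to show that $u^j(z^*)$ is a continuous function of $(s,d)$, for fixed $j$ and $z^*\in Q$. This is clear for each $u_N(z^*)$. Thus it suffices to find, for a given $s\in\Omega_0$, a neighborhood $W$ of $s$ and a number $N$ such that $e_{(n,l,z)}(z^*)=0$ whenever $n>N$, $s'\in W$ and $z\in E^j_n(s')$.

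If there are none, then by (e1) we find $s^\nu\to s$, $n_\nu\to\infty$ and $z_\nu\in E^j_{n_\nu}(s^\nu)$ with $z^*\in B(z_\nu,\varepsilon_{n_\nu})\setminus\{z_\nu\}$. The sequence $(z_\nu)$ converges to $z^*$ and has no constant subsequence. By Lemma \ref{control}(A), we may assume that $\|z_\nu\|$ strictly decreases to some $\rho_k$. Then $z^*\in Z_{\rho_k}$ and $z_\nu\notin Z_{\rho_k}$. This contradicts \eqref{eps} as soon as $n_\nu\ge k$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

As $c_0\times\RR$ is homeomorphic to $c_0$, only the first assertion needs proof.

If $X$ contains an infinite scattered compact space, then it contains a sequence of distinct points $x_n\ne x$ converging to a point $x$, and the result is classical. Indeed, take continuous $e_n:X\to I$ with disjoint supports, $e_n(x_n)=1$ and $e_n(x)=0$. The continuous linear map $f\mapsto(f(x_n)-f(x))_n$ of $C_p(X)$ to $c_0$ has the continuous linear right inverse $v\mapsto\sum v_ne_n$. So $c_0$ is a factor of $C_p(X)$, and $c_0$ is homeomorphic to its square.

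We may therefore assume that $X$ satisfies the hypothesis of Proposition \ref{tests}, and we fix $\mu^s_{n,j}$ and $U$ as given there.

The map $U$ permits only small corrections of $\mu^s_{n,j}$ when $j$ is large. For this reason our shift will move points along a broken line $\gamma=(\gamma_j)_{j\in\omega}:\RR\to\RR^\omega$, which uses the $j$th direction only at the scale $2^{-j}$. Its coordinates are the odd functions given, for $t\ge0$, by
$$\gamma_0(t)=(t-1)^+,\qquad\gamma_j(t)=\min\{(t-2^{-j})^+,2^{-j}\}\quad(j\ge1).$$
They are nondecreasing, $\gamma_j$ vanishes on $[-2^{-j},2^{-j}]$, and $\sum_j\gamma_j(t)=t$.

Let $\eta_j=2^{-j-2}$ and $k_n(x)=\tanh((x/2)^{2n+1})$. Each $k_n$ is an odd increasing homeomorphism of $\RR$ onto $(-1,1)$, and we have $k_n(1)\to0$ and $k_n(3)\to1$. Define a continuous function on $\RR^\omega$ and its zero set by
$$F_n(w)=\sum_{j\in\omega}4^{-j}k_n(w_j/\eta_j),\qquad H_n=F_n^{-1}(0).$$

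\begin{lemma}\label{coordinates}
{\rm(a)} The map $(w,t)\mapsto w+\gamma(t)$ is a homeomorphism of $H_n\times\RR$ onto $\RR^\omega$.

{\rm(b)} For each $i\in\omega$, the following holds for all sufficiently large $n$. Let $a=w+\gamma(t)$ with $w\in H_n$. If $|w_j|\le\eta_j$ for $j<i$, and $|a_j|\le\eta_j$ for $j=i,i+1$, then $|t|\le2^{-i}$ and $|w_i|\le\eta_i$.
\end{lemma}

\begin{proof}
(a) For $a\in\RR^\omega$, the function $t\mapsto F_n(a-\gamma(t))$ is continuous and strictly decreasing. As $t\to\pm\infty$, the term with $j=0$ tends to $\mp1$, while the other terms contribute at most $\frac13$ in absolute value. So this function has exactly one zero $t(a)$. The conditions $t(a)<r$ and $t(a)>r$ mean that $F_n(a-\gamma(r))$ is negative and positive, respectively. Hence $t(a)$ depends continuously on $a$.

(b) Suppose that $t>2^{-i}$. Then $\gamma_{i+1}(t)=4\eta_{i+1}$, so $w_{i+1}\le-3\eta_{i+1}$. Moreover, $w_j\le\eta_j$ for all $j\le i$. Thus
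$$0=F_n(w)\le\tfrac43k_n(1)-4^{-i-1}\big(k_n(3)-\tfrac13\big),$$
which is false for large $n$. The case $t<-2^{-i}$ is symmetric. Hence $|t|\le2^{-i}$, so $\gamma_i(t)=0$ and $w_i=a_i$.
\end{proof}

Let $\gamma_j$ act on $\RR^n$ coordinatewise. Applying Lemma \ref{coordinates}(a) to each of the $n$ coordinates, we obtain unique vectors $w^s_{n,j}(f),t^s_n(f)\in\RR^n$ such that
\begin{equation}\label{decomposition}
\mu^s_{n,j}(f)=w^s_{n,j}(f)+\gamma_j(t^s_n(f))\quad\text{for }j\in\omega
\end{equation}
and $(w^s_{n,j}(f)(l))_{j\in\omega}\in H_n$ for $l\le n$. They are continuous in $(s,f)$ and $n$-determined in $s$.

Given $(f,v)\in C_p(X)\times c_0$, we are going to keep the vectors $w^s_{n,j}(f)$ and to replace $t^s_n(f)$ by
$$c^s_n(f,v)=(t^s_{n-1}(f),v_n)\in\RR^{n-1}\times\RR,$$
where $t^s_0(f)$ is the empty tuple. The signal $s$ has to be recoverable both from $(f,v)$ and from the resulting function. For $w,c\in\RR^n$ put
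$$\xi_i(w,c)=\min\big\{1,\ (\|w\|-\eta_i)^++(\|c\|-2^{-i})^+\big\}.$$
For $(f,v)\in C_p(X)\times c_0$ and $g\in C_p(X)$, consider two systems of equations with the unknown $s\in\Omega$:
\begin{align}
s_{n,i}&=\xi_i\big(w^s_{n,i}(f),c^s_n(f,v)\big)&&(n\in\NN,\ i\in\omega),\label{forward}\\
s_{n,i}&=\xi_i\big(w^s_{n,i}(g),t^s_n(g)\big)&&(n\in\NN,\ i\in\omega).\label{backward}
\end{align}
The right-hand sides are continuous and $n$-determined in $s$. By recursion on $n$, the systems have unique solutions, denoted by $A(f,v)$ and $B(g)$ respectively, and the maps $A$ and $B$ are continuous.

\medskip

\textbf{Claim 1.} The maps $A$ and $B$ take values in $\Omega_0$.

\begin{proof}
Suppose that $s=A(f,v)$ has level $i$. For $j<i$ the signal $s$ is $j$-quiet, so $\|w^s_{m,j}(f)\|\le\eta_j$ for all large $m$. Take a large $n$ given by Proposition \ref{tests}(ii) with $\varepsilon=\eta_{i+1}$. By Lemma \ref{coordinates}(b),
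$$\|t^s_m(f)\|\le2^{-i}\quad\text{and}\quad\|w^s_{m,i}(f)\|\le\eta_i\quad\text{for }m=n-1,n.$$
As $n$ is large, also $|v_n|\le2^{-i}$. Now \eqref{forward} gives $s_{n,i}=0$, contrary to the choice of $n$. If $s=B(g)$ has level $i$, we get the same inequalities for $g$, and \eqref{backward} gives the same contradiction.
\end{proof}

We define $\Phi:C_p(X)\times c_0\to C_p(X)$ as follows. Given $(f,v)$, let $s=A(f,v)$, $t_n=t^s_n(f)$, $c_n=c^s_n(f,v)$ and
\begin{equation}\label{correction}
d_{n,j}=\gamma_j(c_n)-\gamma_j(t_n).
\end{equation}
Claim 1 and \eqref{forward} give $\|c_n\|\to0$. Since $\|t_n\|\le\|c_{n+1}\|$, it follows that $d\in\Delta$. Put
$$\Phi(f,v)=f+U(s,d).$$

Next, given $g\in C_p(X)$, let $s=B(g)$ and $c_n=t^s_n(g)$. Define $t_{n-1}\in\RR^{n-1}$ and $v_n\in\RR$ by $c_n=(t_{n-1},v_n)$, and define $d$ by \eqref{correction}. Claim 1 and \eqref{backward} give $\|c_n\|\to0$, so $v\in c_0$ and $d\in\Delta$. Put
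$$\Psi(g)=(g-U(s,d),v).$$
In both definitions $(s,d)$ depends continuously on the argument. Hence $\Phi$ and $\Psi$ are continuous, by Proposition \ref{tests}(iii).

\medskip

\textbf{Claim 2.} The maps $\Phi$ and $\Psi$ are mutually inverse.

\begin{proof}
Let $g=\Phi(f,v)$, with $s,t_n,c_n,d$ as in the definition of $\Phi$. By linearity,
$$\mu^s_{n,j}(g)=\mu^s_{n,j}(f)+d_{n,j}=w^s_{n,j}(f)+\gamma_j(c_n).$$
The uniqueness in \eqref{decomposition} yields $w^s_{n,j}(g)=w^s_{n,j}(f)$ and $t^s_n(g)=c_n$. So $s$ solves \eqref{backward}, that is, $B(g)=s$. The definition of $\Psi(g)$ therefore produces the same $c_n,t_n,v,d$, and $\Psi(g)=(f,v)$.

Conversely, let $(f,v)=\Psi(g)$, with $s,t_n,c_n,d$ as in the definition of $\Psi$. Then $\mu^s_{n,j}(f)=w^s_{n,j}(g)+\gamma_j(t_n)$. Hence $w^s_{n,j}(f)=w^s_{n,j}(g)$, $t^s_n(f)=t_n$ and $c^s_n(f,v)=c_n$. So $s$ solves \eqref{forward}, and $\Phi(f,v)=f+U(s,d)=g$.
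\end{proof}

Thus $\Phi$ is a homeomorphism, and Theorem \ref{main1} is proved.

\section{The rigid pseudocompact space $Y$}

Shakhmatov \cite{Sh} constructed a dense pseudocompact subspace of a Tychonoff cube whose countable subsets are closed and $C^*$-embedded. Our space has these properties as well. In addition, its points are arranged along a stationary set of ordinals, which makes it rigid; compare the use of ordinals in \cite{G}.

Let $\kappa=\mathfrak c^+$ and $S=\{\alpha<\kappa:\operatorname{cf}\alpha=\omega_1\}$. We have $\kappa^\omega=\kappa$, and each $\alpha<\kappa$ has at most $\mathfrak c$ countable subsets. A countable subset of $\alpha\in S$ is bounded in $\alpha$, so the pressing down lemma gives the following.
\begin{enumerate}
\item[(F)] If $S'\subseteq S$ is stationary and $D_\alpha\subseteq\alpha$ is countable for $\alpha\in S'$, then $\alpha\mapsto D_\alpha$ is constant on a stationary subset of $S'$.
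\end{enumerate}

Let $(C_\xi)_{\xi<\kappa}$ list all unions of countably many intervals $(\beta,\alpha]$, where $\beta<\alpha<\kappa$, each union appearing $\kappa$ times. Define $d_\alpha\in I^\kappa$ by $d_\alpha(\xi)=1$ if $\alpha\in C_\xi$, and $d_\alpha(\xi)=0$ otherwise. For $\alpha\in S$ and $\xi<\kappa$,
\begin{equation}\label{tail}
d_\beta(\xi)=d_\alpha(\xi)\quad\text{for all sufficiently large }\beta<\alpha.
\end{equation}
Indeed, this is clear if $\alpha\in C_\xi$. Otherwise $C_\xi\cap\alpha$ is a countable union of bounded subsets of $\alpha$, and so is bounded in $\alpha$.

For $\alpha\in S$ consider the face
$$F_\alpha=\{z\in I^\kappa:z(\xi)=d_\alpha(\xi)\text{ for all }\xi\ge\alpha\}.$$
It is a cube of weight at most $\mathfrak c$, so it has a countable dense subset $V_\alpha$. Let $\Sigma$ be the set of points of $I^\kappa$ with countable support, and put $V=\Sigma\cup\bigcup_{\alpha\in S}V_\alpha$. Since $|V|=\kappa$, we can split $S$ into pairwise disjoint stationary sets $T$ and $A_v$, $v\in V$. Let $A=\bigcup_vA_v$. For $\alpha\in A_v$, let $y_\alpha$ be the point of $F_\alpha$ with $y_\alpha\rest\alpha=v\rest\alpha$. We put
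$$Y=\{y_\alpha:\alpha\in A\},\qquad Y_\alpha=\{y_\beta:\beta\in A\cap\alpha\}.$$

\begin{lemma}\label{basic}
The points $y_\alpha$ are distinct, and for every countable $D\subseteq Y$ the following hold.
\begin{enumerate}
\item[(a)] Every function from $D$ to a compact interval extends to a continuous function from $I^\kappa$ to that interval.
\item[(b)] For each $\alpha<\kappa$, some coordinate function equals $1$ on $Y_{\alpha+1}$ and $0$ on $D\setminus Y_{\alpha+1}$.
\item[(c)] $Y\setminus D$ projects onto every countable subproduct of $I^\kappa$.
\end{enumerate}
Moreover, there is a closed unbounded set $E\subseteq\kappa$ such that $F_\alpha\subseteq\overline{Y_\alpha}$ for all $\alpha\in E\cap S$, the closure being taken in $I^\kappa$.
\end{lemma}

\begin{proof}
Let $J\subseteq A$ be countable and $J'\subseteq J$. For each $\alpha\in J$ there is $\beta<\alpha$ with $(\beta,\alpha]\cap J=\{\alpha\}$. So $C_\xi\cap J=J'$ for some $\xi>\sup J$. Then $y_\alpha(\xi)$ equals $1$ for $\alpha\in J'$ and $0$ for $\alpha\in J\setminus J'$. Thus the points $y_\alpha$ are distinct, and each function $D\to\{0,1\}$ is the restriction of a coordinate function. Binary expansions now give (a). For (b), we may assume that $\alpha>0$, and we take a sufficiently large $\xi$ with $C_\xi=(0,\alpha]$. For (c), extend a given point of a countable subproduct by zeros to $v\in\Sigma$, and take $y_\alpha$ with $\alpha\in A_v$ sufficiently large.

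For each $\beta<\kappa$, at most $\mathfrak c$ points $v\in\Sigma$ are supported in $\beta$. Taking a diagonal intersection, we get a closed unbounded $E$ such that, for $\alpha\in E$, the set $A_v\cap\alpha$ is cofinal in $\alpha$ whenever $v\in\Sigma$ is supported in some $\beta<\alpha$. Let $\alpha\in E\cap S$ and $z\in F_\alpha$, and let $J\subseteq\kappa$ be finite. Let $v$ agree with $z$ on $J\cap\alpha$ and vanish elsewhere. By \eqref{tail}, $y_\beta$ agrees with $z$ on $J$ for all sufficiently large $\beta\in A_v\cap\alpha$. Hence $z\in\overline{Y_\alpha}$.
\end{proof}

By (c) and Theorem \ref{factorization}, $Y$ is pseudocompact and connected. From now on we identify each continuous function on $Y$, or on $Y\setminus D$ with $D$ countable, with its continuous extension over $I^\kappa$.

\begin{lemma}\label{rigid}
For every continuous $h:C_p(Y)\times I\to C_p(Y)$ there is a countable $D\subseteq Y$ such that, for all $y\in Y$, $t\in I$ and $f,g\in C(Y)$,
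$$f\rest(D\cup\{y\})=g\rest(D\cup\{y\})\quad\text{implies}\quad h(f,t)(y)=h(g,t)(y).$$
\end{lemma}

\begin{proof}
The space $C_p(Y)\times I$ is dense in $\RR^Y\times I$. By Theorem \ref{factorization}, for each $y\in Y$ there is a countable set $\supp(y)\subseteq Y$ such that $h(f,t)(y)$ depends only on $t$ and $f\rest\supp(y)$. Shrinking the set $E$ from Lemma \ref{basic}, we may assume that $\supp(y)\subseteq Y_\alpha$ whenever $\alpha\in E$ and $y\in Y_\alpha$.

For a countable $D\subseteq Y$, let $L(D)$ be the set of all $z\in I^\kappa$ such that $h(f,t)(z)=h(g,t)(z)$ whenever $t\in I$ and the functions $f,g$ agree on $D$ and on a neighborhood of $z$. This set increases with $D$. It is also closed. Indeed, if $z\in\overline{L(D)}$ and $f,g$ agree on $D$ and on an open set $W\ni z$, then $h(f,t)$ and $h(g,t)$ agree on $W\cap L(D)$, and hence at $z$.

We claim that
\begin{equation}\label{reflect}
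F_\alpha\cap L(D)\subseteq L(D\cap Y_{\alpha+1})\quad\text{for }\alpha\in E\cap S.
\end{equation}
Let $z\in F_\alpha\cap L(D)$, and let $f,g$ agree on $D\cap Y_{\alpha+1}$ and near $z$. Take the coordinate function $\chi$ from Lemma \ref{basic}(b) and put $g'=\chi g+(1-\chi)f$. Then $g'$ agrees with $f$ on $D$ and near $z$, so $h(g',t)(z)=h(f,t)(z)$. Also, $g'$ agrees with $g$ on $Y_\alpha$. Hence $h(g',t)$ and $h(g,t)$ agree on $Y_\alpha$, and therefore at $z\in\overline{Y_\alpha}$. This proves \eqref{reflect}.

We now press down twice. Fix $v\in V$. For $\alpha\in A_v\cap E$ we have $y_\alpha\in L(\supp(y_\alpha))$. Functions that agree near $y_\alpha$ agree at $y_\alpha$, so \eqref{reflect} gives $y_\alpha\in L(\supp(y_\alpha)\cap Y_\alpha)$. By (F), there is a countable $D_v\subseteq Y$ such that $y_\alpha\in L(D_v)$ for unboundedly many $\alpha\in A_v$. Since $y_\alpha\rest\alpha=v\rest\alpha$ and $L(D_v)$ is closed, we get $v\in L(D_v)$.

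Next, let $\alpha\in T\cap E$. Then $Y_{\alpha+1}=Y_\alpha$. The set $D^\alpha=Y_\alpha\cap\bigcup_{v\in V_\alpha}D_v$ is countable, and $V_\alpha\subseteq L(D^\alpha)$ by \eqref{reflect}. Hence $F_\alpha\subseteq L(D^\alpha)$. By (F), there is one countable $D\subseteq Y$ such that $F_\alpha\subseteq L(D)$ for unboundedly many $\alpha$. The union of these faces is dense in $I^\kappa$, so $L(D)=I^\kappa$.

Finally, let $y\in Y$ and let $f,g$ agree on $D\cup\{y\}$. By Lemma \ref{basic}(a), the point $y$ is not in the closure of $(D\cup\supp(y))\setminus\{y\}$. Take a continuous $\chi$ equal to $0$ on this set and to $1$ near $y$. The function $\chi f+(1-\chi)g$ agrees with $g$ on $\supp(y)$, and with $f$ on $D$ and near $y$. Hence $h(f,t)(y)=h(g,t)(y)$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We start with a representation of an arbitrary continuous map $h:C_p(Y)\times I\to C_p(Y)$. Let $D$ be a countably infinite set as in Lemma \ref{rigid}. Consider the pairs $p=(\varphi,t)$, where $\varphi:D\to\RR$ is bounded and $t\in I$, with the topology inherited from $\RR^D\times I$. For $c\in\RR$ and $y\in Y\setminus D$ put
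\begin{align*}
H(p)&=h(f,t)\rest D,&&\text{where }f\rest D=\varphi,\\
\Theta_c(p)(y)&=h(f,t)(y),&&\text{where }f\rest D=\varphi\text{ and }f(y)=c.
\end{align*}
Such functions $f$ exist by Lemma \ref{basic}(a), and their choice is immaterial by Lemma \ref{rigid}. If $(f,t)$ represents $(p,c)$ in this way, then by Lemma \ref{basic}(a) any neighborhood of $(f,t)$ contains representatives of all $(p',c')$ close enough to $(p,c)$. Hence $H$ is a continuous map into $\RR^D$, and $\Theta_c(p)(y)$ is continuous in $(p,c)$.

We can choose $f$ equal to $c$ on a neighborhood of $y$. So $\Theta_c(p)$ is continuous on $Y\setminus D$, and we regard it as a member of $C(I^\kappa)$. Theorem \ref{factorization} and Lemma \ref{basic}(c) give the following principle.
\begin{enumerate}
\item[$(*)$] For any countably many functions in $C(I^\kappa)$ and any $z\in I^\kappa$, there is $y\in Y\setminus D$ at which each of them takes the same value as at $z$.
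\end{enumerate}
Applying $(*)$ to $f$, $h(f,t)$ and $\Theta_c(f\rest D,t)$ with $c=f(z)$, we obtain
\begin{equation}\label{representation}
h(f,t)(z)=\Theta_{f(z)}(f\rest D,t)(z)\quad\text{for all }z\in I^\kappa.
\end{equation}
It is important that this includes the points $z\in D$.

Let $P=[-1,1]^D\times I$, a metrizable compact space. If $p_n\to p$ in $P$, then $\Theta_c(p_n)\to\Theta_c(p)$ pointwise on $Y\setminus D$, and by $(*)$ on all of $I^\kappa$. Thus each map $\Theta_c:P\to C_p(I^\kappa)$ is continuous.

\subsection*{Proof of (a)}
Assume that $h$ is a homeomorphic embedding.

\medskip

\textbf{Claim 1.} Let $(f,t)\in C_p(Y)\times I$ and $p'\in P$, and let $c_y\in\RR$ for $y\in Y\setminus D$. Suppose that $H(p')=h(f,t)\rest D$ and $\Theta_{c_y}(p')(y)=h(f,t)(y)$ for all $y\in Y\setminus D$. Then $p'=(f\rest D,t)$ and $c_y=f(y)$ for all $y\in Y\setminus D$.

\begin{proof}
Write $p'=(\varphi',t')$. For a finite $J\subseteq Y\setminus D$, choose $f_J\in C(Y)$ with $f_J\rest D=\varphi'$ and $f_J(y)=c_y$ for $y\in J$. Then $h(f_J,t')$ agrees with $h(f,t)$ on $D\cup J$, so the net $h(f_J,t')$ converges to $h(f,t)$. As $h$ is an embedding, $(f_J,t')$ converges to $(f,t)$, and the claim follows.
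\end{proof}

Taking $p'=(f\rest D,t)$ and $c_y=f(y)$ for all but one $y$, we see that $c\mapsto\Theta_c(p)(y)$ is injective for all $p\in P$ and $y\in Y\setminus D$. Being continuous, it is strictly monotone.

\medskip

\textbf{Claim 2.} There are a finite set $D_0\subseteq D$ and a product $R\subseteq[-1,1]^{D_0}\times I$ of nondegenerate closed intervals such that, for all $p_1,\dots,p_4$ in $W=R\times[-1,1]^{D\setminus D_0}\subseteq P$ and all $z\in I^\kappa$, the sequence
$$\Theta_{-2}(p_1)(z),\quad\Theta_{-1}(p_2)(z),\quad\Theta_1(p_3)(z),\quad\Theta_2(p_4)(z)$$
is strictly monotone.

\begin{proof}
By Theorem \ref{namioka}, there is $p_0\in P$ at which the four maps $\Theta_{\pm1},\Theta_{\pm2}$ are norm continuous. For $p_1=\dots=p_4=p_0$ the sequence is strictly monotone at each point of $Y\setminus D$, and by $(*)$ at each $z\in I^\kappa$. By compactness, the distances between its terms are bounded away from zero, uniformly in $z$. So any sufficiently small neighborhood $W$ of $p_0$ of the indicated form will do.
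\end{proof}

\textbf{Claim 3.} There are distinct $p,p'\in W$ with $H(p)=H(p')$.

\begin{proof}
Let $D_0\subseteq D_1\subseteq\dots$ be finite sets with union $D$. The box
$$W_n=R\times[-1,1]^{D_n\setminus D_0}\times\{0\}^{D\setminus D_n}$$
has dimension $|D_n|+1$, and $p\mapsto H(p)\rest D_n$ maps it continuously into $\RR^{D_n}$. By the Borsuk--Ulam theorem, there are boundary points $p_n,p_n'$ of $W_n$, symmetric about its center, with $H(p_n)\rest D_n=H(p'_n)\rest D_n$.

Suppose that for some $y\in D_n\setminus D_0$ the $y$th coordinate of $p_n$ is $c=\pm1$. Then that of $p'_n$ is $-c$, and \eqref{representation} and Claim 2 give
$$H(p_n)(y)=\Theta_c(p_n)(y)\ne\Theta_{-c}(p'_n)(y)=H(p'_n)(y),$$
which is impossible. Therefore the projections of $p_n$ and $p'_n$ to $R$ are antipodal boundary points of $R$. Let $(p,p')$ be the limit of a convergent subsequence of $(p_n,p'_n)$. Then $p\ne p'$, and $H(p)=H(p')$ by continuity.
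\end{proof}

Take $p=(\varphi,t)$ and $p'$ from Claim 3, and extend $\varphi$ to a continuous $f:Y\to[-1,1]$. Let $y\in Y\setminus D$. By monotonicity, $h(f,t)(y)=\Theta_{f(y)}(p)(y)$ lies between $\Theta_{-1}(p)(y)$ and $\Theta_1(p)(y)$. By Claim 2, it lies between $\Theta_{-2}(p')(y)$ and $\Theta_2(p')(y)$. So it equals $\Theta_{c_y}(p')(y)$ for some $c_y\in[-2,2]$. Claim 1 now gives $p'=p$. This contradiction proves (a).

\subsection*{Proof of (b)}
Let $h_1,h_2:C_p(Y)\to C_p(Y)$ be continuous. Regard them as maps on $C_p(Y)\times I$ that do not depend on the second variable. Choose one set $D$ that works for both, and let $\Theta^1_c(p)$ and $\Theta^2_c(p)$ be the corresponding functions. There are only $\mathfrak c$ pairs $(p,c)$, so all these functions depend only on the coordinates below some $\alpha<\kappa$.

Suppose that $h_1(f)$ and $h_2(f)$ are the coordinate functions $z\mapsto z(\alpha)$ and $z\mapsto z(\alpha+1)$, for some $f\in C(Y)$. Put $p=(f\rest D,0)$. If $z\in I^\kappa$ vanishes outside $\{\alpha,\alpha+1\}$, then by \eqref{representation}
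$$(z(\alpha),z(\alpha+1))=\big(\Theta^1_{f(z)}(p)(\mathbf 0),\Theta^2_{f(z)}(p)(\mathbf 0)\big),$$
where $\mathbf 0$ is the zero point of $I^\kappa$. Thus $f$ is a continuous injection of a square into $\RR$, which is impossible. Hence $(h_1,h_2)$ is not onto $C_p(Y)\times C_p(Y)$, and Theorem \ref{main2} is proved.

\section{Remarks and problems}

\subsection{Other factors}

Gul'ko and Khmyleva \cite{GK} showed that $C_p(I)$ and $C_p(\RR)$ are homeomorphic, so the topology of $C_p(X)$ does not determine whether $X$ is compact. The next corollary, with $M=\NN$, shows that every infinite compact space gives such an example.

\begin{col}
If $X$ contains an infinite compact subspace and $M$ is a countable metrizable space, then $C_p(X)$ is homeomorphic to $C_p(X\oplus M)$. In particular, it is homeomorphic to $C_p(X)\times\RR^\omega$.
\end{col}

\begin{proof}
The space $c_0$ is homeomorphic to $C_p(\omega+1)$. All nondiscrete countable metrizable spaces have homeomorphic function spaces, see \cite{DMM}. Hence $c_0$ is homeomorphic to $c_0\times C_p(M)$, and Theorem \ref{main1} applies.
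\end{proof}

The space $C_p(Y)$, in contrast, absorbs no factor at all.

\begin{col}
If $Z$ has at least two points, then $C_p(Y)\times Z$ is not homeomorphic to $C_p(Y)$.
\end{col}

\begin{proof}
Otherwise $Z$ is pathwise connected, so it contains an arc. This contradicts Theorem \ref{main2}(a).
\end{proof}

\subsection{Possible counterexamples}

By Theorem \ref{main1} and the classical result on non-pseudocompact spaces, an infinite $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times\RR$ must be pseudocompact, and all its compact subsets must be finite. In particular, it cannot be a $k$-space. Our space $Y$ is not countably compact, since its countable subsets are closed and discrete.

\begin{question}
Is $C_p(X)$ homeomorphic to $C_p(X)\times\RR$ for every infinite countably compact space $X$?
\end{question}

By \cite{M2}, the homeomorphism in Theorem \ref{main1} cannot always be linear. Our proof does not decide the intermediate case.

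\begin{question}
Is $C_p(X)$ uniformly homeomorphic to $C_p(X)\times\RR$ for every infinite compact space $X$?
\end{question}

Finally, a compact space with property (b) of Theorem \ref{main2} can be neither metrizable nor zero-dimensional, by \cite[Section 5.1]{KM}.

\begin{question}
Is there a compact space $X$ such that $C_p(X)$ has no continuous map onto its square?
\end{question}

\end{document}
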